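\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathptmx}
\usepackage{hyperref}
\DeclareMathAlphabet{\mathcal}{OMS}{cmsy}{m}{n}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{construction}[definition]{Construction}
\newtheorem{remark}[definition]{Remark}

\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\Poi}{Poi}
\DeclareMathOperator{\range}{range}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\N}{\mathbb N}
\newcommand{\1}{\mathbf 1}
\newcommand{\dd}{\mathrm d}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\dTV}{d_{\mathrm{TV}}}
\newcommand{\fE}{\mathfrak E}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fa}{\mathfrak a}
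\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}

\begin{document}
\title[A short proof for traces of random walks]{A short proof of the local limit theorem for traces of random walks on large random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{quote}
{\small {\bf Abstract:}}
We give a short proof of Dereich's theorem that the visits of a rapidly mixing random walk to the root region of a large random graph can be coupled with a Poisson process of paths on the limit graph. Assumptions and conclusion are unchanged. The Poisson approximation on the finite graph comes from one telescoping sum. The Poisson process is then generated by rejection sampling, which inspects so little of the graph that it carries over to the limit directly. No hitting time distribution has to be approximated and no equilibrium measure has to be estimated.
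\end{quote}

\vspace{0.3cm}

{\footnotesize\noindent\emph{MSC Classification:} Primary 05C81; Secondary 60G55, 60J27.}

\tableofcontents

\section{Introduction}

This article concerns a stationary reversible random walk on a large finite rooted graph, observed during its rare visits to a ball around the root. Dereich \cite[Theorem~1.1]{Der24} proved that these visits, together with the part of the graph that they cover, can be coupled with a Poisson process of paths on the limit graph so that the two agree with high probability. His hypotheses are fast mixing and a quantitative form of local convergence. Our aim is a simpler proof of this theorem.

The limit process belongs to the theory of random interlacements, introduced by Sznitman \cite{Szn10} and extended to weighted graphs by Teixeira \cite{Tei09}. On the discrete torus, the local relation between random walk and interlacements is due to Windisch \cite{Win08}, and a macroscopic coupling was constructed in \cite{CT16}. For the general theorem we know of no proof other than the original one.

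That proof has two parts. The first, in the spirit of \cite{AB92}, derives a differential inequality for the tail of a hitting time, deduces that this time is almost exponential and almost independent of the entrance point, iterates over successive visits, and truncates the iteration by an exponential moment bound \cite[Section~2]{Der24}. The resulting Poisson intensity involves escape probabilities, which cannot be read off a ball of fixed radius. The second part therefore estimates them from a growing number of walks started at the root, sorts these walks into two families of stacks, and applies the law of large numbers on both graphs \cite[Section~3]{Der24}.

We replace the first part by a telescoping sum that exchanges the visits for Poisson points in chronological order. Its input is that the walk forgets each visit within a few mixing times. This is Lindeberg's replacement method. The closest use of it that we know is by Chazottes and Collet \cite[Theorem~2.1]{CC13}, who treat the number of ones in a stationary binary sequence; see \cite{Bro83,BB92} for related bounds in terms of compensators and Palm measures. We apply it to entrances that follow a long absence, a standard way of removing clumps \cite{Ald89}.

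We replace the second part by rejection sampling: propose entrances through the boundary of the ball, and accept each one if an independent test walk escapes. This description of interlacements is well known, see for instance \cite[Section~1.1]{BRR22}. Its merit here is that it produces exactly the required Poisson process from a tight number of walks, so that local convergence applies to the procedure itself. No result of \cite{Der24} is used, but we keep its notation.

\subsection{The setup}

A \emph{graph} $G$ is a locally finite multigraph with vertex set $V$, vertex weights $\alpha_v>0$ and edge weights $\beta_e>0$. Vertices and edges are labelled by elements of two fixed countable sets, and $\partial$ is an additional cemetery symbol. We write $G^o$ for $G$ with root $o$, and $V^o[r]$ for the ball of radius $r$ around $o$ in the graph distance. Isomorphisms preserve incidence, weights and root.

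The random walk $X$ on $G$ crosses each non-loop edge $e$ at its position $x$ at rate $\beta_e/\alpha_x$, and is sent to $\partial$ if it explodes. Its jump rates $L_{x,y}$ thus satisfy $\alpha_xL_{x,y}=\alpha_yL_{y,x}$. We denote its law by $P^x_G$ when it starts in $x$, and put $P_G^\mu=\sum_x\mu(x)P_G^x$ for a finite measure $\mu$. To \emph{kill} a path at time $\tau$ is to set it equal to $\partial$ on $[\tau,\infty)$, and $P^\mu_{G,\tau}$ is the image of $P^\mu_G$ under this operation. If $G$ is finite and connected, we let $\pi=\alpha/\alpha(V)$ and
$$
d_G(\tau)=\max_{x\in V}\dTV\bigl(P^x_G(X_\tau\in\,\cdot\,),\pi\bigr),
$$
where $\dTV(\mu,\mu')=\sup_A|\mu(A)-\mu'(A)|$. Inside $\dTV$ a random variable stands for its law.

For finite $B\subset V$ and $\tau\ge0$, let $T_B=\inf\{t\ge0:X_t\in B\}$ and
\begin{equation}\label{eq:equil}
e^\tau_{B,G}(y)=\1_B(y)\sum_{z\notin B}\alpha_yL_{y,z}\,P_G^z(T_B>\tau),
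\qquad \capa^\tau_G(B)=\sum_{y\in B}e^\tau_{B,G}(y).
\end{equation}
As $\tau\to\infty$, the measure $e^\tau_{B,G}$ decreases to the \emph{equilibrium measure} $e_{B,G}$.

We write $\Poi(\nu)$ for the law of a Poisson point process with finite intensity measure $\nu$, and $\|\nu\|$ for the total mass of $\nu$. We use the following textbook facts \cite[Chapters~3--5]{LP17}. Independent superposition, marking and thinning of Poisson processes give Poisson processes with the summed, marked and thinned intensity. By superposition,
\begin{equation}\label{eq:super}
\dTV\bigl(\Poi(\nu),\Poi(\nu')\bigr)\le\|\nu'\|-\|\nu\|\qquad\text{if }\nu\le\nu'.
\end{equation}
If $\Pi$ has law $\Poi(\nu)$ and $g$ is bounded and measurable, then Mecke's formula states that
\begin{equation}\label{eq:mecke}
\E\sum_{x\in\Pi}g(x,\Pi-\delta_x)=\int\E\,g(x,\Pi)\,\nu(\dd x).
\end{equation}
All random objects below live in standard Borel spaces. Hence, by sampling from regular conditional distributions, couplings can be extended to further variables and glued along a common marginal.

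\subsection{The visiting counting measure}

Let $W_+$ be the space of c\`adl\`ag paths, absorbed in $\partial$, that occupy each vertex only during a bounded set of times. Fix $B\subset V$ and $\tau,a>0$. For a path $X$ put
$$
T_1=T_B,\qquad T_{k+1}=\inf\{t>T_k+\tau:X_t\in B\},
$$
and let $Y_k$ be the path $(X_{T_k+t})_{t\ge0}$ killed at time $\tau$. The \emph{$(B,\tau,a)$-visiting measure} of $X$ is
$$
\Xi=\sum_{k:\,T_k<\infty}\delta_{(T_k/a,\,Y_k)}.
$$
For a point measure $\xi$ on $[0,\infty)\times W_+$, we write $\xi_{\le t}$, $\xi_{<t}$ and $\xi_{>t}$ for its restrictions to the points whose time coordinate satisfies the indicated inequality.

\subsection{The main result}

For each $n$, let $G_n^{o_n}$ be a random finite connected rooted graph with vertex set $V_n$ and vertex weights $\alpha_n$. Given this graph, let $X^{(n)}$ be the walk on it started from its invariant distribution. Let $G^o$ be a random connected rooted graph. Disclosed graphs and $(\ell_n)$-local convergence are defined in Section~\ref{sec:expl}. \emph{With high probability} means with probability tending to one as $n\to\infty$.

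\begin{theorem}[Dereich]\label{thm:main}
Let $\ell_n,\ell_n'\in\N$ and $\tau_n,a_n>0$ tend to infinity with $\ell_n'=o(\ell_n)$, and let $\fa\in(0,\infty)$. Assume that $(G_n^{o_n})$ converges $(\ell_n)$-locally to $G^o$ and that, in probability,
\begin{gather}
d_{G_n}(\tau_n)\to0,\qquad \frac{\tau_n}{\alpha_n(V_n)}\to0,\qquad \frac{\alpha_n(V_n)}{a_n}\to\fa,\label{eq:mix}\\
\eta_n:=P^{o_n}_{G_n}\bigl(\#\range\bigl((X_t)_{t\in[0,2\tau_n]}\bigr)>\ell_n'\bigr)\to0.\label{eq:range}
\end{gather}
Fix $R,R'\in\N$ and $\sigma>0$. Denote by $\Xi_n$ the $(V_n^{o_n}[R],\tau_n,a_n)$-visiting measure of $X^{(n)}$. Given $G^o$, let $\Gamma$ be a Poisson point process with intensity
$$
\fa^{-1}\,\Leb|_{[0,\infty)}\otimes P_G^{e_{V^o[R],G}},
$$
and write $\Gamma_n$ for $\Gamma$ with every path killed at time $\tau_n$. Then there are couplings of $(G_n^{o_n},\Xi_n)$ and $(G^o,\Gamma)$ under which, with high probability, there exist vertex sets $\bar\cV_n\supset V_n^{o_n}[R']$ and $\cV_n\supset V^o[R']$ and a map $\varphi_n$ such that
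\begin{itemize}
\item $\varphi_n$ is an isomorphism from the $\bar\cV_n$-disclosed graph of $G_n^{o_n}$ to the $\cV_n$-disclosed graph of $G^o$;
\item the paths of $(\Xi_n)_{\le\sigma}$ stay in $\bar\cV_n$ until they are killed, and applying $\varphi_n$ to them turns $(\Xi_n)_{\le\sigma}$ into $(\Gamma_n)_{\le\sigma}$.
\end{itemize}
\end{theorem}

\subsection{Exploration convergence}\label{sec:expl}

We first recall the definitions from \cite{Der24}. For a finite set $V_0\ni o$ of vertices, the \emph{$V_0$-disclosed graph} $G^o_{|V_0}$ consists of $V_0$ and all edges incident to it, with their weights, where endpoints outside $V_0$ are replaced by $\partial$. An exploration starts from $V(0)=\{o\}$. Its $k$-th step \emph{opens} an edge $e_k$ of $G^o_{|V(k-1)}$, which means that $V(k)$ consists of $V(k-1)$ and the endpoints of $e_k$ in $G$. An idle step $e_k=\partial$ adds nothing. The \emph{exploration} after $k$ steps is
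$$
\fE_k=\bigl(G^o_{|V(k)},(e_1,\dots,e_k)\bigr).
$$
An \emph{exploration rule} is a probability kernel $K$ from explorations to steps that commutes with isomorphisms. In a \emph{$K$-exploration}, the conditional law of $e_{k+1}$, given the graph and the previous steps, is $K(\fE_k,\,\cdot\,)$.

\begin{definition}\label{def:conv}
The graphs $G_n^{o_n}$ \emph{converge $(\ell_n)$-locally} to $G^o$ if, for every sequence $(K_n)$ of exploration rules, the $\ell_n$-step $K_n$-explorations of $G_n^{o_n}$ and $G^o$ can be coupled so as to be isomorphic with high probability.
\end{definition}

We need to explore with an algorithm that has a memory, for instance of the position and the clock of a walk.

\begin{definition}
A \emph{sampler} is an algorithm that explores a rooted graph with the help of a \emph{seed} $U$, a sequence of independent uniform variables that is independent of the graph. As a measurable function of $U$ and the current exploration, it either opens an edge, or stops and returns a finite point measure on $[0,\infty)\times W_+$ whose paths use only disclosed vertices. It must ignore labels: if the labels of the graph are permuted, then the joint law of the opened edges and the output is transformed by the same permutation.
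\end{definition}

The next lemma shows that memory does not help to distinguish $G_n^{o_n}$ from $G^o$. It plays the role of \cite[Proposition~1.12]{Der24}, which treats walks started at the root. The proof is the usual passage from mixed to behavioural strategies \cite{Kuh53}.

\begin{lemma}\label{le:sampler}
Let $(G_n^{o_n})$ converge $(\ell_n)$-locally to $G^o$, and let $(\cA_n)$ be samplers. Suppose that $\cA_n$ stops within $\ell_n$ steps on $G_n^{o_n}$ with high probability, or that it does so on $G^o$. Then the two runs, including their graphs and seeds, can be coupled so that, with high probability, both stop and an isomorphism between the final disclosed graphs takes one output to the other.
\end{lemma}

\begin{proof}
Fix $n$. Continue a run by idle steps once it has stopped. Let $O$ be its output if it stops within $\ell_n$ steps, and $O=\partial$ otherwise.

A $k$-step exploration $\ff$ determines all its earlier stages. Let $\cS(\ff)$ be the set of seeds for which $\cA_n$ takes, at each of these stages, the step recorded in $\ff$. A given graph has only finitely many $k$-step explorations $\ff$, and for each of them
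$$
\{\fE_k=\ff\}=\{U\in\cS(\ff)\}.
$$
So, given the graph and $\fE_k=\ff$, the seed has law $\P(U\in\,\cdot\mid U\in\cS(\ff))$, which depends on $\ff$ alone. Hence the law of $e_{k+1}$ given the graph and $\fE_k$ is a kernel $K_n(\fE_k,\,\cdot\,)$, and the law of $O$ given the graph and $\fE_{\ell_n}$ is a kernel $Q_n(\fE_{\ell_n},\,\cdot\,)$. On explorations that have probability zero on every graph, let both kernels be $\delta_\partial$. Since $\cA_n$ ignores labels, and every isomorphism of explorations extends to a permutation of the labels, both kernels commute with isomorphisms. In particular, $K_n$ is an exploration rule and $\cA_n$ performs a $K_n$-exploration.

By Definition~\ref{def:conv}, we can couple the explorations $\bar\fE_{\ell_n}$ of $G_n^{o_n}$ and $\fE_{\ell_n}$ of $G^o$ so that, with high probability, an isomorphism $\varphi_n$ takes the first to the second. Given both, draw $\bar O$ from $Q_n(\bar\fE_{\ell_n},\,\cdot\,)$. Put $O=\varphi_n(\bar O)$ if $\varphi_n$ exists, where $\varphi_n(\partial)=\partial$, and otherwise draw $O$ from $Q_n(\fE_{\ell_n},\,\cdot\,)$. The pairs $(\bar\fE_{\ell_n},\bar O)$ and $(\fE_{\ell_n},O)$ have the correct laws, so the coupling extends to the graphs and seeds. With high probability $O=\varphi_n(\bar O)$ and one of $O,\bar O$ differs from $\partial$, in which case both do.
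\end{proof}

\section{Markov process estimates}

In this section we compare the visiting measure on a fixed finite graph with a Poisson process. The following identity shows that it is enough to compare the future after each point with an independent future. We write $x=(t,w)$ for points of $[0,\sigma]\times W_+$.

\begin{lemma}\label{le:tele}
Let $N$ be a point process on $[0,\sigma]\times W_+$ whose points have distinct times and whose intensity measure is $\nu=\Leb|_{[0,\sigma]}\otimes\mu$ with $\mu$ finite. Let $N'$ be an independent copy of $N$. For every measurable set $A$ of point measures there is a measurable function $h$ with $|h|\le1$ such that
\begin{equation}\label{eq:tele}
\P(N\in A)-\Poi(\nu)(A)=\E\sum_{x\in N}\bigl(h(x,N_{>t})-h(x,N'_{>t})\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Let $\Pi$ have law $\Poi(\nu)$ and be independent of $N$. Put
$$
D_x(\xi)=\1_A(\xi+\delta_x)-\1_A(\xi),\qquad h(x,\xi)=\E\,D_x(\Pi_{<t}+\xi).
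$$
Almost surely the points of $N+\Pi$ have distinct times. Starting from $N$, go through these points in chronological order, deleting those of $N$ and inserting those of $\Pi$. This turns $N$ into $\Pi$, and adding up the changes of $\1_A$ gives
$$
\1_A(N)-\1_A(\Pi)=\sum_{x\in N}D_x(\Pi_{<t}+N_{>t})-\sum_{x\in\Pi}D_x(\Pi_{<t}+N_{>t}).
$$
The first sum has mean $\E\sum_{x\in N}h(x,N_{>t})$. By \eqref{eq:mecke}, applied given $N$, the second has mean $\int\E\,h(x,N_{>t})\,\nu(\dd x)$. This equals $\E\sum_{x\in N}h(x,N'_{>t})$, because $N$ has intensity $\nu$ and $N'$ is an independent copy.
\end{proof}

\begin{proposition}\label{prop:poisson}
Let $G$ be a finite connected graph, $B\subset V$ and $\tau,a,\sigma>0$. Set
$$
\lambda=\frac{\capa_G^\tau(B)}{\alpha(V)},\qquad\lambda_0=\frac{\capa_G^0(B)}{\alpha(V)},\qquad\varepsilon=d_G(\tau)+\pi(B)+3\tau\lambda_0.
$$
The $(B,\tau,a)$-visiting measure $\Xi$ of the stationary walk satisfies
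$$
\dTV\Bigl(\Xi_{\le\sigma},\ \Poi\bigl(\tfrac a{\alpha(V)}\,\Leb|_{[0,\sigma]}\otimes P_{G,\tau}^{e^\tau_{B,G}}\bigr)\Bigr)\le(1+5a\sigma\lambda)\,\varepsilon.
$$
\end{proposition}

\begin{proof}
After rescaling the time coordinate and replacing $\sigma$ by $a\sigma$, we may assume that $a=1$. Let $\nu$ be the intensity measure in the statement. The stationary walk jumps from $B^c$ into $B$ at mean rate $\lambda_0$, so $P_G^\pi(T_B\le2\tau)\le\pi(B)+2\tau\lambda_0$. Hence, using the Markov property at time $\tau$ for the second bound,
\begin{equation}\label{eq:rare}
P^\pi_G(T_B\le\tau)\le\varepsilon,\qquad\max_{v\in V}P_G^v\bigl(X\text{ visits $B$ during }[\tau,3\tau]\bigr)\le\varepsilon.
\end{equation}

1) \emph{Fresh entrances.} Start the stationary walk $X$ at time $-\tau$. Call $t>0$ \emph{fresh} if $X_t\in B$ and $X$ avoids $B$ during $[t-\tau,t)$. The fresh times $S_1,S_2,\dots$ are stopping times and lie more than $\tau$ apart. Let $x_k$ be the pair consisting of $S_k$ and the path $(X_{S_k+s})_{s\ge0}$ killed at time $\tau$, and put
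$$
N=\sum_{k:\,S_k\le\sigma}\delta_{x_k}.
$$
Given the past, jumps from $z$ to $y$ occur at rate $L_{z,y}\1_{\{X_{t-}=z\}}$. So fresh entrances at $y\in B$ occur at time $t$ with mean rate
\begin{align*}
\sum_{z\notin B}\P\bigl(X_{t-}=z,\ &X\text{ avoids $B$ during }[t-\tau,t)\bigr)\,L_{z,y}\\
&=\sum_{z\notin B}\pi_z\,P_G^z(T_B>\tau)\,L_{z,y}=\frac{e^\tau_{B,G}(y)}{\alpha(V)},
\end{align*}
where we reversed time. By the strong Markov property at the times $S_k$, the intensity measure of $N$ is therefore exactly $\nu$. In particular,
\begin{equation}\label{eq:mean}
\sum_{k\ge1}\P(S_k\le\sigma)=\sigma\lambda.
\end{equation}

2) \emph{Comparison of $N$ with $\Xi$.} Let $F_k$ be the event that $S_k\le\sigma$ and $X$ visits $B$ during $[S_k+\tau,S_k+3\tau]$. By \eqref{eq:rare} and the strong Markov property,
\begin{equation}\label{eq:F}
\P(F_k)\le\varepsilon\,\P(S_k\le\sigma).
\end{equation}
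Suppose that $X$ avoids $B$ during $[-\tau,0]$ and that no $F_k$ occurs. Then $T_1=S_1$. If $T_k=S_k\le\sigma$, then $T_{k+1}$ is fresh and no fresh time lies strictly between $T_k$ and $T_{k+1}$, so $T_{k+1}=S_{k+1}$. By induction $\Xi_{\le\sigma}=N$. Thus \eqref{eq:rare}--\eqref{eq:F} give
\begin{equation}\label{eq:XiN}
\P(\Xi_{\le\sigma}\ne N)\le(1+\sigma\lambda)\,\varepsilon.
\end{equation}

3) \emph{Comparison of $N$ with the Poisson process.} Define $N'$ like $N$ from an independent copy $X'$ of $X$. Fix $k$ with $\P(S_k\le\sigma)>0$, condition on $\{S_k\le\sigma\}$ and write $S=S_k$. Consider the four pairs
$$
(x_k,N_{>S}),\qquad(x_k,N_{>S+3\tau}),\qquad(x_k,N'_{>S+3\tau}),\qquad(x_k,N'_{>S}).
$$
The first two differ only on $F_k$, hence with probability at most $\varepsilon$. The last two differ with probability at most $3\tau\lambda$, since $N'$ is independent of $S$ and has intensity $\nu$.

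For the middle two, note that $N_{>S+3\tau}$ is a function of $S$ and $(X_{S+2\tau+s})_{s\ge0}$, and that $N'_{>S+3\tau}$ is the same function of $S$ and $(X'_{S+2\tau+s})_{s\ge0}$. Condition on $X$ up to time $S+\tau$, which determines $x_k$. The first of these paths then has a law within distance $d_G(\tau)$ of $P^\pi_G$, and the second has law $P_G^\pi$.

The first and last pairs are therefore at total variation distance at most $\varepsilon+d_G(\tau)+3\tau\lambda\le2\varepsilon$. As $|h|\le1$, the $k$-th point of $N$ contributes at most $4\varepsilon\,\P(S_k\le\sigma)$ in absolute value to \eqref{eq:tele}. By \eqref{eq:mean}, $\dTV(N,\Poi(\nu))\le4\sigma\lambda\varepsilon$. Adding \eqref{eq:XiN} proves the claim.
\end{proof}

\begin{remark}
The elementary bounds \eqref{eq:rare} and a similar time reversal also appear in \cite[Section~2]{Der24}. The error bound obtained there contains the term $\kappa\log(1/\kappa)$ with $\kappa=4(\lambda_0/\lambda)(d_G(\tau)+\tau\lambda_0)$. Proposition~\ref{prop:poisson} has no side conditions and does not divide by $\lambda$, so transient and recurrent limit graphs are covered by the same argument.
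\end{remark}

\section{Proof of the main result}

It remains to carry the Poisson process of Proposition~\ref{prop:poisson} from $G_n$ to $G$. We do so by generating it with a sampler. Throughout, $r=\max(R+1,R')$.

\begin{construction}\label{constr}
Let $H^o$ be a connected rooted graph, and let $B$ be its ball of radius $R$. The sampler $\cA_n$ acts on $H^o$ as follows.
\begin{enumerate}
\item[(a)] Disclose the ball of radius $r$ breadth first, breaking ties uniformly at random.
\item[(b)] Independently for all neighbours $y\in B$ and $z\notin B$, draw a Poisson process on $[0,\sigma]$ with rate $\alpha_yL_{y,z}/\fa$. For each of its points $t$, call $(t,y,z)$ a \emph{proposal}.
\item[(c)] For each proposal $(t,y,z)$, in chronological order, run a walk from $z$ and then a walk $Y$ from $y$, both for time $\tau_n$. All walks are independent. Whenever a walk is about to cross an edge that leaves the disclosed set, open that edge. \emph{Accept} the proposal if the walk from $z$ does not hit $B$.
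\end{enumerate}
The output $\Pi_n(H^o)$ is the sum of $\delta_{(t,Y)}$ over the accepted proposals, with $Y$ killed at time $\tau_n$.

Each walk uses its own part of the seed. In this way $\Pi_n(H^o)$ is defined as a function of the graph and the seed even if a walk explodes and the sampler never stops. A proposal $(t,y,z)$ is accepted with probability $P_H^z(T_B>\tau_n)$, independently of $Y$. By marking, thinning and \eqref{eq:equil},
\begin{equation}\label{eq:exact}
\Pi_n(H^o)\quad\text{has law}\quad\Poi\Bigl(\fa^{-1}\,\Leb|_{[0,\sigma]}\otimes P_{H,\tau_n}^{e^{\tau_n}_{B,H}}\Bigr).
\end{equation}
\end{construction}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $B=V^o[R]$, $B_n=V_n^{o_n}[R]$ and $c_n=\capa^0_{G_n}(B_n)$. We couple each of the pairs
\begin{equation}\label{eq:chain}
\bigl(G_n^{o_n},(\Xi_n)_{\le\sigma}\bigr),\quad\bigl(G_n^{o_n},\Pi_n(G_n^{o_n})\bigr),\quad\bigl(G^o,\Pi_n(G^o)\bigr),\quad\bigl(G^o,(\Gamma_n)_{\le\sigma}\bigr)
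\end{equation}
with the next one.

1) \emph{Tightness.} Let $p_n>0$ be the minimum, over $v\in V_n^{o_n}[r]$, of the probability that the walk from $o_n$ reaches $v$ by time $1$ and before leaving $V_n^{o_n}[r]$. The quantities
$$
\#V_n^{o_n}[r],\qquad\alpha_n(B_n),\qquad c_n,\qquad1/p_n
$$
are finite and depend only on the isomorphism class of the disclosed ball of radius $r$. Step (a) alone is a sampler with empty output. On $G^o$ it stops after $\#V^o[r]-1$ steps, which is at most $\ell_n$ with high probability. By Lemma~\ref{le:sampler}, the four quantities can be coupled to agree, with high probability, with their counterparts in $G^o$. These do not depend on $n$, so all four sequences are tight.

2) \emph{The first two pairs.} By Proposition~\ref{prop:poisson}, \eqref{eq:exact} and \eqref{eq:super}, the conditional laws of $(\Xi_n)_{\le\sigma}$ and $\Pi_n(G_n^{o_n})$ given $G_n^{o_n}$ are at total variation distance at most
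$$
\Bigl(1+\frac{5\sigma a_nc_n}{\alpha_n(V_n)}\Bigr)\Bigl(d_{G_n}(\tau_n)+\frac{\alpha_n(B_n)+3\tau_nc_n}{\alpha_n(V_n)}\Bigr)+\sigma c_n\Bigl|\frac{a_n}{\alpha_n(V_n)}-\frac1\fa\Bigr|.
$$
This tends to zero in probability by 1), \eqref{eq:mix} and $\tau_n\to\infty$. Since total variation distances are at most one, bounded convergence shows that the first two pairs in \eqref{eq:chain} can be coupled to agree with high probability.

3) \emph{The last two pairs.} By \eqref{eq:exact} and \eqref{eq:super}, the conditional laws of $\Pi_n(G^o)$ and $(\Gamma_n)_{\le\sigma}$ given $G^o$ are at total variation distance at most
$$
\frac\sigma\fa\sum_{y\in B}\bigl(e^{\tau_n}_{B,G}(y)-e_{B,G}(y)\bigr).
$$
This tends to zero almost surely, as $B$ is finite and $\tau_n\to\infty$. So the last two pairs can also be coupled to agree with high probability.

4) \emph{The middle two pairs.} We check that $\cA_n$ stops on $G_n^{o_n}$ within $\ell_n$ steps with high probability. Let $n$ be so large that $\tau_n\ge1$. For $v\in V_n^{o_n}[r]$, the strong Markov property at the hitting time of $v$ gives
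$$
p_n\,P^v_{G_n}\bigl(\#\range\bigl((X_t)_{t\in[0,\tau_n]}\bigr)>\ell_n'\bigr)\le\eta_n.
$$
Given the graph, the number $M_n$ of proposals has mean $\sigma c_n/\fa$. Hence $(M_n)$ is tight, and the conditional probability that one of the $2M_n$ walks in (c) visits more than $\ell_n'$ vertices is at most $2\sigma c_n\eta_n/(\fa p_n)$. By 1) and \eqref{eq:range}, this tends to zero in probability. Every edge opened in (c) leads the current walk to a new vertex. So, with high probability, the number of steps is at most
$$
\#V_n^{o_n}[r]+2M_n\ell_n'\le\ell_n,
$$
where we used tightness and $\ell_n'=o(\ell_n)$.

Lemma~\ref{le:sampler} now couples the runs of $\cA_n$ on $G_n^{o_n}$ and $G^o$. With high probability they stop with disclosed sets $\bar\cV_n$ and $\cV_n$, and an isomorphism $\varphi_n$ between the disclosed graphs takes $\Pi_n(G_n^{o_n})$ to $\Pi_n(G^o)$. By (a), these sets contain the balls of radius $R'$. By (c), they contain all vertices on the paths of the outputs.

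Finally, glue the three couplings along the two middle pairs of \eqref{eq:chain}, and extend the result to the full processes $\Xi_n$ and $\Gamma$. With high probability all three couplings succeed, and then $\bar\cV_n$, $\cV_n$ and $\varphi_n$ have both properties stated in the theorem.
\end{proof}

\end{document}
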